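# Complete Quotients by a Direct Forcing Construction

Claude

*Autonomous unpublished manuscript*

Can a power set ${\cal P}(X)$, taken modulo a nontrivial countably complete ideal, be a complete Boolean algebra? The question goes back to Sikorski [Si], and Kanamori and Shelah [KS] proved three theorems about it. This paper gives a simpler proof of their main result, that completeness is consistent with the failure of saturation. An *ideal over* an uncountable cardinal $\kappa$ will be a proper, $\kappa$-complete ideal on ${\cal P}(\kappa)$ to which every singleton belongs.

The first of their theorems is a lower bound on consistency strength:

**Theorem A.** *Let $\kappa\geq\omega_3$ carry an ideal $I$ for which ${\cal P}(\kappa)/I$ is complete. Then some inner model has a measurable cardinal.*

By Smith–Tarski [ST], a $\kappa^+$-saturated ideal over $\kappa$ has a complete quotient. The main result of [KS] shows that the converse can fail, and it comes in two forms. Write NS for the non-stationary ideal over $\omega_1$, and ${\rm NS}|T$ for $\{X\subseteq\omega_1\mid X\cap T\in{\rm NS}\}$.

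**Theorem B.** *Assume CH. Let $\kappa$ be Woodin, and let $S\subseteq\omega_1$ and $T=\omega_1-S$ both be stationary. Then some forcing preserves all cardinals, adds no reals, and forces the following: $2^{\omega_1}=\kappa$, and ${\rm NS}|T$ is an ideal over $\omega_1$ that has a complete quotient but is not $\omega_2$-saturated.*

**Theorem C.** *Under the same hypotheses, some forcing adds no reals and forces the following: $2^{\omega_1}=\omega_3=\kappa$, and ${\rm NS}|T$ is an ideal over $\omega_1$ that has a complete quotient but is not $\omega_2$-saturated.*

In both cases the failure of saturation follows from the cardinal arithmetic. By Ketonen [Ke], CH and the existence of an $\omega_2$-saturated ideal over $\omega_1$ together imply $2^{\omega_1}=\omega_2$.

The only earlier proof of Theorems B and C known to us is the one in [KS]. It inserts forcings for suprema into Shelah's semiproper iteration for saturation [Sh: XVI], and appeals to Shelah's proof for the enlarged iteration. It then uses automorphisms to extract a subiteration, which gives the desired model. Theorem C requires further preservation theorems for mixed supports, and the $\aleph_2$-pic.

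We use one partial order, with explicit conditions, for both theorems. Given a family of subsets of $T$, it adds a set $C$ almost disjoint from each of them. We single out countable models $N$ for which $N\cap\omega_1$ belongs to $C$ unless it belongs to a member of the family lying in $N$. Sets that contain $N\cap\omega_1$ for no such model are made non-stationary. Then $T-C$ behaves as a diagonal union of the family, and so is its supremum. There is no auxiliary iteration and no sealing forcing, and one lemma on extending countable models replaces the iteration theory. Shelah's saturation theorem is not used; it comes out as a further case.

Several ingredients are borrowed. Our coordinates are one-sided versions of the forcings ${\rm Sup}_S$ of [KS], combined with club shooting as in [BHK] and [JMMP]. The catching of antichains by elementary submodels comes from Foreman–Magidor–Shelah [FMS]; see Cox–Zeman [CZ] for a later development. The requirement that a model catch whatever it can is related to the forcing $Q_S$ in [KS] and to Todorčević's strong reflection principle (see [FJ]). The induction in 2.3 is patterned on Shelah's proof that semiproperness is preserved, with an auxiliary model as in [KS: 3.4]. Finally, 2.5 adapts the reflection argument of Shelah and Woodin. The contribution here is to define the ideal and its suprema directly from these models.

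§1 proves Theorem A by the method of [KS], condensed but with no claim to novelty. §2 is independent of §1, and contains the construction and the proof of Theorem B. §3 obtains Theorem C by choosing a parameter in that construction.

## §1 Strength from Completeness

In this section $I$ is an ideal over $\kappa$ with complete quotient, and we force with $I^+={\cal P}(\kappa)-I$. Completeness allows short names to be evaluated at points:

**1.1 Lemma.** *Suppose that $\delta<\kappa$, $|F|<\kappa$, and $X\in I^+$ forces $\dot\tau:\delta\to\check F$. Then there are $\tau_\xi:\delta\to F$ for $\xi\in X$ such that each set*
$$B(i,x)=\{\xi\in X\mid\tau_\xi(i)=x\}$$
*represents the Boolean value $[X]\wedge\Vert\dot\tau(i)=\check x\Vert$.*

**Proof.** By completeness, these values are represented by subsets of $X$. For a fixed $i$ there are fewer than $\kappa$ of them, and they partition $X$ modulo $I$. After a change on a set in $I$ they partition $X$, and this defines $\tau_\xi(i)$. $\dashv$

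We need two standard results. The first is due to Dodd and Jensen [DJ]. If no inner model has a measurable cardinal, then their core model $K$ is unchanged by set forcing, and in any set-generic extension every uncountable set of ordinals is covered by a member of $K$ of the same size. The second is due to Jech and Prikry (see [JMMP]). If $I$ is *precipitous*, meaning that all its generic ultrapowers are well-founded, then some inner model has a measurable cardinal.

**Proof of Theorem A.** First, $\omega_1$ and $\omega_2$ are preserved. Let $\gamma$ be one of them, let $\delta<\gamma$, and suppose that $X\Vdash\dot\tau:\delta\to\gamma$. Each $\tau_\xi$ from 1.1 is bounded in $\gamma$. Since $\gamma<\kappa$, one strict bound $\eta$ works for all $\xi$ in some positive $X'\subseteq X$. Then $X'$ misses every $B(i,\eta)$, and so forces that $\dot\tau$ is not onto.

Suppose now that no inner model has a measurable cardinal. By covering and the preservation just shown, every countable subset of $V$ in the extension is contained in a set in $V$ of size at most $\aleph_1$ there. Also, $I$ is not precipitous. So there are a set $F$ of at most $\aleph_1$ ordinal-valued functions on $\kappa$, and an $X\in I^+$ forcing that some $\dot\tau:\omega\to\check F$ is descending in the generic ultrapower.

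Apply 1.1. For $n\in\omega$ and $f,g\in F$,
$$\{\xi\in B(n,f)\cap B(n+1,g)\mid g(\xi)\geq f(\xi)\}\in I.$$
Take $\xi\in X$ outside all these sets. Then $\langle\tau_\xi(n)(\xi)\mid n\in\omega\rangle$ is a descending sequence of ordinals, which is impossible. $\dashv$

## §2 Completeness without Saturation

From now on we assume the hypotheses of Theorem B. We use the following standard property of the Woodin cardinal $\kappa$:

> **(W)** For every $Z\subseteq V_\kappa$ there are stationarily many $\lambda<\kappa$ such that, for every $\theta<\kappa$, there is an elementary $j:V\to W$ with $W$ transitive, critical point $\lambda$, $j(\lambda)>\theta$, $j(Z)\cap V_\theta=Z\cap V_\theta$, ${}^\omega W\subseteq W$, and $j[V_\kappa]\subseteq V_\kappa$.

See [Ka: 26.14]. The last two clauses are obtained, as usual, by passing to the ultrapower by a derived extender of sufficiently large inaccessible length below $\kappa$.

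The construction has a parameter $\langle L_\alpha\mid\alpha\leq\kappa\rangle$. Either every $L_\alpha$ is $\{\emptyset\}$, or every $L_\alpha$ is the Lévy collapse ${\rm Col}(\nu,{<}\alpha)$ for a fixed regular uncountable $\nu<\kappa$. Theorem B needs only the first choice. Fix also a list $\langle(a_\alpha,z_\alpha)\mid\alpha<\kappa\rangle$ of $V_\kappa\times V_\kappa$ in which each pair occurs unboundedly often.

We define partial orders $P_\alpha$ for $\alpha\leq\kappa$ by recursion. An *$\alpha$-name* is a set $X\subseteq T\times P_\alpha$, read in the usual way as a name for a subset of $T$. A *name* is an $\alpha$-name for some $\alpha<\kappa$. Let $A_\alpha$ be the set of $\alpha$-names in $a_\alpha$. Once $P_\alpha$ has been defined, $\alpha$ may be declared a *club stage*. The rule for this is given after 2.1, which holds whatever the rule is.

A condition $p\in P_\alpha$ consists of:

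(i) a *height* $h^p<\omega_1$, an $\ell^p\in L_\alpha$, and a countable set ${\rm supt}(p)\subseteq\alpha$;

(ii) for each $\gamma\in{\rm supt}(p)$, a countable $w^p_\gamma\subseteq A_\gamma$ and a set $c^p_\gamma\subseteq h^p$, which must be closed in $\omega_1$ if $\gamma$ is a club stage.

Set $q\leq p$ iff $h^q\geq h^p$, $\ell^q\supseteq\ell^p$, ${\rm supt}(q)\supseteq{\rm supt}(p)$, and for each $\gamma\in{\rm supt}(p)$:

$$
\begin{gathered}
c^q_\gamma\cap h^p=c^p_\gamma,\qquad w^q_\gamma\supseteq w^p_\gamma,\qquad\text{and}\\
q|\gamma\Vdash_{P_\gamma}\xi\notin X\quad\text{whenever }\xi\in c^q_\gamma-c^p_\gamma\text{ and }X\in w^p_\gamma .
\end{gathered}
\tag{$*_\gamma$}
$$

Here $q|\gamma\in P_\gamma$ has the height of $q$ and keeps only the coordinates below $\gamma$, both in the support and in $\ell^q$.

By induction this relation is transitive. For $\alpha\leq\beta$ we have $P_\alpha\subseteq P_\beta$, restriction preserves order, and $p\leq p|\alpha$. Suppose that $p\in P_\beta$, $q\in P_\alpha$ and $q\leq p|\alpha$. Appending to $q$ the coordinates of $p$ from $\alpha$ on gives an $r\leq p$ with $r|\alpha=q$. Thus $P_\alpha$ is a complete suborder of $P_\beta$. Also, for an $\alpha$-name $X$, $p$ forces $\xi\in X$ iff $p|\alpha$ does.

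Let $P=P_\kappa=\bigcup_{\alpha<\kappa}P_\alpha$, and let $C_\gamma$ be the union of the $c^p_\gamma$ for $p$ in the generic filter. A condition can always be extended in any of the following ways: raising its height, enlarging $\ell^p$ or the support, adding a member of $A_\gamma$ to $w^p_\gamma$, or adding an $\eta\in S-h^p$ to one $c^p_\gamma$ while raising the height to $\eta+1$. So the $C_\gamma$ are unbounded and pairwise distinct, and $C_\gamma$ is closed at club stages. Moreover,

$$X\in w^p_\gamma\quad\text{implies}\quad p\Vdash X\cap \dot C_\gamma\subseteq h^p.\tag{1}$$

Hence every $X\in A_\gamma$ is forced to have bounded intersection with $C_\gamma$.

**2.1 Lemma.**

*(a) If $\langle p_n\mid n\in\omega\rangle$ is decreasing in $P_\alpha$ and $\eta=\sup_nh^{p_n}\in S$, then the sequence has a lower bound $q\in P_\alpha$ with $h^q=\eta+1$ and $\ell^q=\bigcup_n\ell^{p_n}$.*

*(b) $P$ adds no countable sequences of ordinals.*

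*(c) $P$ projects onto $L_\kappa$, and in the extension by $L_\kappa$ the quotient has the $\omega_2$-c.c.*

*(d) $P$ has the $\kappa$-c.c. and forces $2^{\omega_1}=\kappa$.*

**Proof.** (a) For $\gamma$ in the union of the supports, let $w^q_\gamma=\bigcup_nw^{p_n}_\gamma$ and $c^q_\gamma=\bigcup_nc^{p_n}_\gamma\cup\{\eta\}$. The latter set is closed at club stages. By induction on $\gamma$, $q|\gamma\leq p_n|\gamma$ for all $n$. Indeed, a point $\xi$ to be considered in $(*_\gamma)$ either lies in some $c^{p_m}_\gamma$, in which case $p_m|\gamma$ already forces what is required, or is $\eta$, which is not in $T$.

(b) Given a condition and countably many dense open sets, put them in a countable $M\prec H(\chi)$, with $\chi$ large and $M\cap\omega_1\in S$. Descend through the dense sets using conditions in $M$ whose heights converge to $M\cap\omega_1$, and apply (a).

(c) The projection is $p\mapsto\ell^p$. CH still holds after forcing with $L_\kappa$. So by the $\Delta$-system lemma, among any $\omega_2$ conditions in the quotient there are two with the same height and the same $c_\gamma$ at all common coordinates. Their coordinatewise union lies in the quotient. It extends both, since no $c_\gamma$ acquires a new point.

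(d) $L_\kappa$ has the $\kappa$-c.c., so by (c) $P$ does too. Hence every $P$-name for a subset of $\omega_1$ is equivalent to a subset of $\omega_1\times P_\alpha$ for some $\alpha<\kappa$. There are $\kappa$ such subsets, and the $C_\gamma$ give the reverse inequality. $\dashv$

We now complete the recursion by describing the models that determine the club stages. Given $P_\alpha$ for $\alpha<\kappa$, let
$$\sigma_\alpha=\langle\alpha,T,(P_\alpha,\leq),a_\alpha,z_\alpha,\langle(\sigma_\gamma,Y_\gamma,H_\gamma)\mid\gamma<\alpha\rangle\rangle.$$
Let $Y_\alpha$ be the least $V_\rho$ with $\rho$ a limit and $\sigma_\alpha\in V_\rho$, and let $H_\alpha=H(|Y_\alpha|^+)$. All of these belong to $V_\kappa$.

An *$\alpha$-model* is a countable $N\prec H_\alpha$ such that $\sigma_\alpha\in N$ and $\delta_N=N\cap\omega_1$ belongs to $T$. An *$\alpha$-pair* is a pair $(N,q)$ with $N$ an $\alpha$-model and $q\in P_\alpha$. For $\gamma\leq\alpha$ in $N$, the restriction $(N,q)|\gamma=(N\cap H_\gamma,q|\gamma)$ is a $\gamma$-pair.

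An $\alpha$-pair $(N',q')$ *extends* the $\alpha$-pair $(N,q)$ iff $N'\supseteq N$, $\delta_{N'}=\delta_N$ and $q'\leq q$. A pair $(N,q)$ *catches* a set $A$ of names iff $q\Vdash\delta_N\in X$ for some $X\in A\cap N$.

An $\alpha$-pair $(N,q)$ is *good* iff:

(G1) For every dense $D\subseteq P_\alpha$ in $N$ there is a $p\in D\cap N$ with $q\leq p$.

(G2) For every $\gamma\in N\cap\alpha$, the $\gamma$-pair $(N,q)|\gamma$ is full, and either it catches $A_\gamma$, or else $\gamma\in{\rm supt}(q)$ and $\delta_N\in c^q_\gamma$.

It is *full* iff it is good and catches every set $A\in N$ of $\alpha$-names that is caught by some good extension of it. Finally:

$$\alpha\text{ is a club stage iff no good $\alpha$-pair catches }A_\alpha.$$

Since (G2) refers to fullness only below $\alpha$, the recursion is well defined.

The goodness of an $\alpha$-pair $(N,q)$ depends only on $q$ and $N\cap Y_\alpha$. Also, (G1) has the usual consequence:

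$$\text{If }(N,q)\text{ is a good $\alpha$-pair and }\dot E\in N\text{ is a $P_\alpha$-name for a club in $\omega_1$, then }q\Vdash\delta_N\in\dot E.\tag{2}$$

**2.2 Lemma.**

*(a) Suppose that $(N_n,q_n)$ for $n\in\omega$ are good $\alpha$-pairs, each extending the preceding one, and that $q\in P_\alpha$ is below every $q_n$. Then $(\bigcup_nN_n,q)$ is good. The same holds with "full" in place of "good". In particular, both properties persist when only the condition is strengthened.*

*(b) Suppose that $(N,q)$ is a $\beta$-pair, $\alpha\in N\cap\beta$, $q\in P_\alpha$, and $(N^*,q')$ is a good extension of $(N,q)|\alpha$. Then $(N,q)$ has an extension $(N',q')$ with $N'\cap Y_\alpha=N^*\cap Y_\alpha$. Hence $(N',q')|\alpha$ is good and catches the same sets of $\alpha$-names as $(N^*,q')$.*

**Proof.** (a) Use induction on $\alpha$. (G1) and the alternative in (G2) pass to the union, and the fullness required in (G2) holds by induction. For fullness at $\alpha$, note that a good extension of the union pair extends every $(N_n,q_n)$.

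(b) Take the Skolem hull
$$N'=\{f(x)\mid f\in N\text{ is a function on }Y_\alpha\text{ and }x\in N^*\cap Y_\alpha\}.$$
Since $N^*\cap Y_\alpha$ is closed under pairing and $H_\beta$ is closed under $|Y_\alpha|$-sequences, the Tarski–Vaught test gives $N'\prec H_\beta$. Clearly $N'\supseteq N\cup(N^*\cap Y_\alpha)$.

If $f(x)\in Y_\alpha$, we may take $f$ to map into $Y_\alpha$. Then $f\in N\cap H_\alpha\subseteq N^*$, and so $f(x)\in N^*$. Thus $N'\cap Y_\alpha=N^*\cap Y_\alpha$, and in particular $\delta_{N'}=\delta_N$. $\dashv$

The next lemma supplies good pairs. It does not use (W), and its proof is given at the end of the section.

**2.3 Lemma.** *Suppose that $(N,q)$ is a $\beta$-pair, $\alpha\leq\beta$ is in $N$, $q\in P_\alpha$, and $(N,q)|\alpha$ is good. Suppose also that $p\in P_\beta\cap N$ and $q\leq p|\alpha$. Then $(N,q)$ has a good extension $(N',q')$ with $q'\leq p$.*

The rule for club stages ensures that good pairs detect every stationary set:

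**2.4 Lemma.** *Suppose that $X$ is a name that some condition forces to be stationary, and that $z\in V_\kappa$. Then for unboundedly many $\beta<\kappa$ there is a good $\beta$-pair $(N,q)$ with $z\in N$ and $q\Vdash\delta_N\in X$.*

**Proof.** Take any $\beta$ such that $X$ is a $\beta$-name and $(a_\beta,z_\beta)=(\{X\},z)$. Since $X\cap C_\beta$ is forced to be bounded, $\beta$ is not a club stage. So some good $\beta$-pair $(N,q)$ catches $\{X\}$, and $z\in N$ because $\sigma_\beta\in N$. $\dashv$

The Woodin cardinal reduces arbitrary families of names to small ones:

**2.5 Lemma.** *For every set $A$ of names there is a $B\subseteq A$ with $|B|<\kappa$ and the following property. For each $X\in A$ there are $z\in V_\kappa$ and $\mu<\kappa$ such that, whenever $\mu<\beta<\kappa$, every good $\beta$-pair $(N,q)$ with $z\in N$ and $q\Vdash\delta_N\in X$ catches $B$.*

**Proof.** For $\alpha<\kappa$, let $F(\alpha)$ list $\sigma_\alpha$, $H_\alpha$, and the set of good $\alpha$-pairs. Apply (W) to $Z=(\{0\}\times A)\cup(\{1\}\times F)$. Choose $\lambda$ so that $a_\gamma\in V_\lambda$ for all $\gamma<\lambda$, and so that $\lambda>\nu$ if the collapse is present. As $\lambda$ is inaccessible, $P_\lambda\subseteq V_\lambda$. Let $B$ be the set of $\lambda$-names in $A$.

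Given $X\in A$, take $\mu$ with $\lambda<\mu<\kappa$ such that $X$ is a $\mu$-name. With $\theta$ large enough, (W) gives $j:V\to W$ such that
$$j(\lambda)>\mu,\qquad X\in j(A),\qquad j(F)(\mu)=F(\mu).$$
It follows that $X\in j(B)$. Let $z=\langle\lambda,\mu,X,B,j|H_\lambda,j(H_\lambda)\rangle\in V_\kappa$, and let $(N,q)$ be as in the statement. By (G2), both $(N,q)|\lambda$ and $(N,q)|\mu$ are full.

Set $N^*=N\cap j(H_\lambda)$. This is an elementary submodel of $j(H_\lambda)$, and it belongs to $W$ and is countable there. Since $j|H_\lambda\in N$,
$$j(N\cap H_\lambda)=j[N\cap H_\lambda]\subseteq N^*.$$
Also $j(q|\lambda)=q|\lambda$. So in $W$, $(N^*,q|\mu)$ is a $j(\lambda)$-pair extending $j((N,q)|\lambda)$. It catches $j(B)$, as witnessed by $X$. Its restriction to $\mu$ is $(N,q)|\mu$, which is good in $W$ because $j(F)(\mu)=F(\mu)$. By 2.3 in $W$, with $p$ the trivial condition, it has a good extension.

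Thus in $W$ some good extension of $j((N,q)|\lambda)$ catches $j(B)$. By elementarity, some good extension of $(N,q)|\lambda$ catches $B$. Since $(N,q)|\lambda$ is full and $B\in N\cap H_\lambda$, it catches $B$ itself. $\dashv$

**2.6 Theorem.** *$P$ forces that $T$ is stationary and that ${\cal P}(\omega_1)/({\rm NS}|T)$ is complete.*

**Proof.** As in 2.1(d), we take all $P$-names for subsets of $\omega_1$ to be subsets of $\omega_1\times P_\beta$ for some $\beta<\kappa$.

Let $p\in P_\beta$ and let $\dot E$ be a $P_\beta$-name for a club. As $T$ is stationary in $V$, some $\beta$-model $N$ contains both. The order $P_0$ consists only of heights. If $q\in P_0$ has height $\delta_N$, then $(N,q)|0$ is good and $q\leq p|0$. By 2.3 and (2), some $q'\leq p$ forces $\delta_N\in\dot E\cap T$. So $T$ remains stationary.

For completeness, it suffices to consider families of subsets of $T$ that contain $\emptyset$. If $\dot{\cal F}$ is forced to be such a family, it is forced to consist of the interpretations of the members of
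$$A=\{X\mid X\text{ is a name and }\Vdash X\in\dot{\cal F}\}.$$
This is because a name can be changed to denote $\emptyset$ whenever a given condition is not in the generic filter. Take $B\subseteq A$ as in 2.5, and $\gamma$ with $A_\gamma=B$. We show that $[T-C_\gamma]$ is forced to be the supremum of $\{[X]\mid X\in A\}$.

*It is an upper bound.* Otherwise, for some $X\in A$, some condition forces $X\cap\dot C_\gamma$ to be stationary. By 2.4 and 2.5 there is a good $\beta$-pair $(N,q)$, with $\gamma\in N\cap\beta$, that catches $B$ and satisfies $q\Vdash\delta_N\in X\cap\dot C_\gamma$. Let $X'\in B\cap N$ be such that $q\Vdash\delta_N\in X'$. By (G1), $q\leq p$ for some $p\in N$ with $X'\in w^p_\gamma$. Since $h^p<\delta_N$, this contradicts (1).

*It is the least upper bound.* Otherwise there is a name $U$ that some condition forces to be a stationary subset of $T-\dot C_\gamma$ having non-stationary intersection with each $X\in B$. By making $U$ empty off that condition, we can assume that all of this except the stationarity of $U$ is forced outright.

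For each $X\in B$, choose a $P$-name $\dot E_X$ for a club disjoint from $U\cap X$. The sequence $\langle\dot E_X\mid X\in B\rangle$ belongs to $V_\kappa$. By 2.4 there is a good $\beta$-pair $(N,q)$ such that $N$ contains this sequence and $\gamma$, and $q\Vdash\delta_N\in U$. We take $\beta>\gamma$ so large that all the $\dot E_X$ are $P_\beta$-names.

Now $q\Vdash\delta_N\notin\dot C_\gamma$. So by (G2) there is an $X\in B\cap N$ with $q\Vdash\delta_N\in X$. By (2), $q$ then forces $\delta_N\in\dot E_X\cap U\cap X$, a contradiction. $\dashv$

**Proof of Theorem B.** Take every $L_\alpha$ to be $\{\emptyset\}$. By 2.1, $P$ adds no countable sequences of ordinals and has the $\omega_2$-c.c. It therefore preserves CH and all cardinals, and it forces $2^{\omega_1}=\kappa$. By 2.6, ${\rm NS}|T$ is an ideal over $\omega_1$ with complete quotient. By Ketonen's theorem it is not $\omega_2$-saturated. $\dashv$

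It remains to supply the deferred proof.

**Proof of 2.3.** Use induction on $\beta$. The case $\alpha=\beta$ is trivial. Call $(N,q,\alpha,p)$ a *position* if it satisfies the hypotheses of the lemma with $\alpha<\beta$. Each of the following moves leads from a position to a position.

1. *Raise $\alpha$ to a given larger $\alpha'\in N\cap\beta$, extending $(N,q)$.* Apply the induction hypothesis to $(N,q)|\alpha'$ and $p|\alpha'$, and then apply 2.2(b).

2. *Strengthen $p$ to a member of a given dense $D\subseteq P_\beta$ in $N$.* Consider the conditions in $P_\alpha$ that are either incompatible with $p|\alpha$, or of the form $p'|\alpha$ with $p'\leq p$ and $p'\in D$. They form a dense set in $N$. By (G1), $q$ is below one of them that lies in $N$. This one must be of the second kind, and the witness $p'$ can be found in $N$.

3. *Extend $(N,q)$ to catch a given set $A\in N$ of $\alpha$-names, provided some good extension of $(N,q)|\alpha$ catches $A$.* This is 2.2(b).

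4. *Raise the height of $q$ above a given countable ordinal.* This is allowed by 2.2(a).

Take a countable $M\prec H(\chi)$, with $\chi$ large, that contains the construction and the given position and has $\eta=M\cap\omega_1\in S$. List $M$ as $\langle x_n\mid n\in\omega\rangle$, with each member occurring infinitely often. Starting from the given position, choose positions $(N_n,q_n,\alpha_n,p_n)\in M$. At step $n$, make in turn each of the four moves that applies with $x_n$ as the given object. By elementarity this can be done within $M$.

Let $N'=\bigcup_nN_n$ and $\delta=\delta_N$. Since $N'\subseteq M$, the $p_n$ meet every dense subset of $P_\beta$ in $N'$, and every $\gamma\in N'\cap\beta$ is at most some $\alpha_n$. The heights of the $q_n$ converge to $\eta$, and $\eta>\delta$. Let $r\in P_{\sup_n\alpha_n}$ be the lower bound of the $q_n$ given by 2.1(a). Each $\ell^{p_n}$ is compatible with $\ell^{q_n}$, and both sequences increase. So we can form a condition $r'\leq r$ in $P_\beta$ by enlarging $\ell^r$ to $\ell^r\cup\bigcup_n\ell^{p_n}$.

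Consider any $q'\leq r'$ in $P_\beta$ and any $\gamma\in N'$ with $\gamma+1<\beta$. For all large $m$ we have $\gamma\in N_m\cap\alpha_m$, and $(N_m,q_m)|\alpha_m$ is good. So by 2.2(a), $(N',q')$ satisfies (G2) at $\gamma$. Moreover, $q'\leq q_m\leq p_n|\alpha_m$ for $m\geq n$. So $(*_\gamma)$ holds between $q'$ and $p_n$ whenever $\gamma\in{\rm supt}(p_n)$.

**Case 1.** $\beta$ is a limit. Let $q'=r'$. Since ${\rm supt}(p_n)\subseteq N'$, the preceding paragraph gives (G2), and gives $q'\leq p_n$ for all $n$. The latter implies (G1) and $q'\leq p$.

**Case 2.** $\beta=\gamma+1$. Only the coordinate $\gamma$ remains. For large $n$ we have $\alpha_n=\gamma$, so $r'|\gamma=r$, and $(N',r)|\gamma$ is good by 2.2(a).

This pair is also full. Suppose that a good extension of it catches a set $A\in N'$ of $\gamma$-names. Then move 3 was available, and so was made, at a step $n$ with $x_n=A\in N_n$ and $\alpha_n=\gamma$.

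It follows that $r$ decides "$\delta\in X$" for every $\gamma$-name $X\in N'$. For if some stronger condition forces $\delta\in X$, then a good extension catches $\{X\}$ by 2.2(a), and so $r\Vdash\delta\in X$.

Obtain $q'$ from $r'$ by adding the coordinate $\gamma$, with $w^{q'}_\gamma=\bigcup_nw^{p_n}_\gamma$ and
$$
c^{q'}_\gamma=
\begin{cases}
\bigcup_nc^{p_n}_\gamma&\text{if }(N',r)|\gamma\text{ catches }A_\gamma,\\[2pt]
\bigcup_nc^{p_n}_\gamma\cup\{\delta\}&\text{otherwise.}
\end{cases}
$$
By density, the heights of the $p_n$ converge to $\delta$. If $\gamma$ is a club stage, the second alternative applies, so $c^{q'}_\gamma$ is closed. Thus $q'$ is a condition, and (G2) holds at $\gamma$ by construction.

Finally we check $(*_\gamma)$ between $q'$ and $p_n$. Only its last clause needs comment. Let $X\in w^{p_n}_\gamma$ and $\xi\in c^{q'}_\gamma-c^{p_n}_\gamma$. If $\xi\in c^{p_m}_\gamma$ for some $m$, then $r\leq p_m|\gamma$ and $p_m|\gamma\Vdash\xi\notin X$. If $\xi=\delta$, then $A_\gamma$ is not caught. Since $X\in A_\gamma\cap N'$ and $r$ decides "$\delta\in X$", we get $r\Vdash\delta\notin X$. Hence $q'\leq p_n$ for all $n$, which gives (G1) and $q'\leq p$. $\dashv$

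## §3 Making $\kappa$ a Successor Cardinal

Apart from the proof of Theorem B itself, §2 applies equally when $L_\alpha={\rm Col}(\nu,{<}\alpha)$. We have only to identify the cardinals of the extension.

**3.1 Proposition.** *Assume the hypotheses of Theorem B, and let $\nu<\kappa$ be regular and uncountable. Then some forcing adds no countable sequences of ordinals, preserves all cardinals outside the interval $(\nu,\kappa)$, and forces the following: $2^{\omega_1}=\nu^+=\kappa$, and ${\rm NS}|T$ is an ideal over $\omega_1$ with complete quotient.*

**Proof.** Form $P$ with $L_\alpha={\rm Col}(\nu,{<}\alpha)$. The forcing $L_\kappa$ collapses exactly the cardinals in $(\nu,\kappa)$. By 2.1(b) and (c), the quotient preserves $\omega_1$ and has the $\omega_2$-c.c., so it collapses no further cardinals. The remaining assertions are 2.1(b), 2.1(d) and 2.6. $\dashv$

**Proof of Theorem C.** Take $\nu=\omega_2$ in 3.1. The extension satisfies CH and $2^{\omega_1}=\omega_3=\kappa$, so by Ketonen's theorem ${\rm NS}|T$ is not $\omega_2$-saturated. $\dashv$

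Larger values of $\nu$ give the generalization noted at the end of [KS]. The value $\nu=\omega_1$ recovers, under the present hypotheses, Shelah's theorem [Sh: XVI] that ${\rm NS}|T$ can be made $\omega_2$-saturated without adding reals. This follows by Solovay's counting argument [So]: a complete algebra with an antichain of size $\omega_2$ has at least $2^{\omega_2}$ elements, whereas the quotient in that case has at most $2^{\omega_1}=\omega_2$.
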